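\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kn}{\mathsf{k}}
\DeclareMathOperator{\sign}{sign}

\title{Existence and isolation of renormalization fixed points\\
via Pick maps and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breden, Gonzalez and Mireles James proved, with computer assistance, that the $m$-th order Feigenbaum--Cvitanovi\'c equation has a locally unique degree two solution, analytic on the Bernstein ellipse of radius $2$, for $m=2,\dots,10$. They also enclosed these solutions and their universal constants to about eighteen digits. We give a short proof of existence and local uniqueness that needs no computer and covers every order and every admissible combinatorics. Existence comes from one application of the Schauder--Tychonoff theorem. Local uniqueness comes from solving the linearized conjugacy equation by a contraction, without complex a priori bounds.

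We recover only part of their theorem. The numerical enclosures are not reproved. The radius $2$ is obtained in every order, but for $m\ge5$ it is obtained for a different combinatorics from theirs.
\end{abstract}

\section{Introduction}

We study even, real analytic, unimodal maps of $[-1,1]$ which reproduce themselves under iteration and rescaling. We use the function spaces of \cite{BGM}.

\begin{definition}
For $\rho>1$, let $\E_\rho=\{\frac12(u+u^{-1}):1\le|u|\le\rho\}$. The space $X_\rho$ consists of the even functions that are continuous on $\E_\rho$, analytic inside it, and real on the real axis. It carries the supremum norm. A \emph{renormalization fixed point of order $m$} is a solution of
\begin{equation}\label{eq:FC}
f^m(\alpha z)=\alpha f(z),\qquad \alpha=f^m(0)\neq0,
\end{equation}
where $f^m$ is the $m$-th iterate. On $\E_\rho$, the iterate is formed with the analytic continuation of $f$. A solution has \emph{degree two} if $f''(0)\ne0$.
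\end{definition}

Solutions of the same order are told apart by the signs along the critical orbit. Write $\mathrm R=1$, $\mathrm L=-1$ and $\theta(s_1\dots s_j)=\prod_{i\le j}(-s_i)$. Let two words over $\{-1,0,1\}$ first differ at place $k$, with no earlier $0$. We put $s<s'$ if $(s'_k-s_k)\,\theta(s_1\dots s_{k-1})>0$. This is the usual kneading order.

\begin{definition}
Let $m\ge2$. A word $w=\varepsilon_1\dots\varepsilon_{m-1}$ over $\{\mathrm R,\mathrm L\}$ is \emph{admissible} if $\varepsilon_{j+1}\dots\varepsilon_{m-1}0<w0$ for $1\le j<m$. In particular $\varepsilon_1=\mathrm R$. A map $f$ has \emph{itinerary $w$} if $\sign f^j(0)=\varepsilon_j$ for $1\le j<m$.
\end{definition}

The words $\mathrm{RL}^{m-2}$ are admissible. So are the itineraries reported in \cite{BGM} for the nine solutions of its main theorem:
\begin{center}
\begin{tabular}{|c|l||c|l||c|l|}\hline
$m$&$w$&$m$&$w$&$m$&$w$\\\hline
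2&R&5&RLRR&8&RLRRRRR\\
3&RL&6&RLRRR&9&RLRRRRLR\\
4&RLL&7&RLRRLR&10&RLRRRLRLR\\\hline
\end{tabular}
\end{center}
Indeed, only shifts beginning with RL need checking, and each of these begins with RLR$0$ or RLRL, which lie below RLRR.

\begin{theorem}[Locally unique fixed points of every order]\label{thm:main}
For every admissible word $w$ of length $m-1$, equation \eqref{eq:FC} has a unimodal, degree two solution $f_*$ with itinerary $w$ and the following properties.
\begin{itemize}
\item[(a)] $f_*\in X_\rho$ for $\rho=\sqrt{9/8}$.
\item[(b)] In every space $X_\rho$ that contains it, $f_*$ has a neighborhood containing no other solution.
\item[(c)] If $w=\mathrm{RL}^{m-2}$, then $f_*\in X_2$. Moreover $-0.46<\alpha<0$ for $m=2$, and $-0.3<\alpha<0$ for $m\ge3$.
\end{itemize}
\end{theorem}

\begin{remark}[What is not recovered]\label{rem:short}
Theorem \ref{thm:main} gives a locally unique degree two solution in $X_2$ for every $m\geq2$, and a locally unique degree two solution for each of the nine words above. It falls short of \cite[Theorem 1.5]{BGM} in two ways.
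\begin{itemize}
\item \textbf{Numerical enclosures.} We do not bound the distance to the polynomials stored with \cite{BGM}. Our bounds on $\alpha$ are crude, and we prove nothing about the unstable eigenvalue $\lambda$. Those assertions still rest on the computations in \cite{BGM}.
\item \textbf{The radius.} For the six tabulated words with $5\le m\le10$, we obtain the radius $\sqrt{9/8}$ rather than $2$.
\end{itemize}
Also, identifying our solutions with those of \cite{BGM} relies on the itineraries computed numerically there and on the global uniqueness theorem of \cite{Su,Mc}. Neither is used below.
\end{remark}

In outline, we write the inverse branches of $f$ as $\pm\sqrt U$, with $U$ a Pick map. An argument with the shortest interval of the cycle shows that renormalization preserves a fixed slit domain for $U$. This provides a compact convex set and hence a fixed point. If that fixed point were not isolated, the linearized equation would have a nonzero solution. We show that such a solution is an infinitesimal change of coordinates by a vector field, that this field is entire, and hence that the solution vanishes. The radius is read off from Koebe's one-quarter theorem.

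\subsection{Earlier proofs in renormalization theory}

The first existence proofs for $m=2$ are due to Lanford \cite{La} and to Campanino and Epstein \cite{CaE}. Combining Pick functions with the Schauder--Tychonoff theorem is Epstein's method \cite{Ep1}, and he treated the words $\mathrm{RL}^{m-2}$ in \cite{Ep2}. The continuation of $U$ and the bound on $\alpha$ in our proof of (c) follow that paper closely.

Martens \cite{Ma} proved existence for all combinatorics, using infinite decompositions of diffeomorphisms and finite dimensional truncations. We borrow his idea of reversing the motion of the critical value to get a self-map. The shortest interval argument is classical \cite{Su,LvS}, as is the kneading theory of Section \ref{sec:setup} \cite{MT,CE}. The maps $\sigma_j$ below are Feigenbaum's presentation functions \cite{Fe}.

Uniqueness and hyperbolicity are due to Sullivan \cite{Su}, McMullen \cite{Mc} and Lyubich \cite{Ly}. Thus existence and local uniqueness are known results, and our contribution is the proof. The closest argument to ours is that of Smania \cite{Sm}, who combines Lyubich's quasiconformal vector fields with McMullen's theorem that towers carry no invariant line field. Our Lemma \ref{lem:expand} and Section \ref{sec:line} adapt McMullen's ideas; see also \cite{LSw}. These works use quadratic-like restrictions, and so depend on complex a priori bounds. Levin \cite{Le} recently simplified the proof of those bounds.

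Two steps here appear to be new. One is the single explicit compact convex set that serves for all combinatorics. The other is the direct construction of the vector field in Lemmas \ref{lem:field} and \ref{lem:reg}, which replaces complex bounds, straightening and the pullback argument. None of the renormalization theorems just cited is used.

Section \ref{sec:setup} introduces the family of maps, and Section \ref{sec:apriori} proves the a priori bound. The fixed point is constructed in Section \ref{sec:fixed}, the eigenvalue $1$ is excluded in Section \ref{sec:eigen}, and Theorem \ref{thm:main} is proved in Section \ref{sec:results}.

\section{Setup}\label{sec:setup}

\subsection{Pick maps}

For an open interval $T=(A,B)\ne\R$, put $\Omega(T)=(\C\setminus\R)\cup T$. A \emph{Pick map on $T$} is a holomorphic function on $\Omega(T)$ that is real on $T$ and nonreal off $T$. Its derivative does not vanish on $T$, and we allow either sign. Compositions of Pick maps are Pick maps.

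Up to a constant factor, the hyperbolic density of $\Omega(T)$ on $T$ is
\[
\delta_T(y)=\frac1{y-A}+\frac1{B-y}.
\]
A subinterval of length $u$ that leaves gaps $l$ and $r$ in $T$ has $\delta_T$-length $\log[(1+u/l)(1+u/r)]$. For a Pick map $h$ on $T$, the Schwarz lemma gives two facts.
\begin{itemize}
\item[(S1)] If $h(T)\subset T'$, then $\delta_{T'}(h(y))|h'(y)|\le\delta_T(y)$, strictly if $h(T)\ne T'$.
\item[(S2)] The map $h$ sends the hyperbolic $r$-neighborhood of $T$ in $\Omega(T)$ into that of $h(T)$ in $\Omega(h(T))$.
\end{itemize}
For bounded intervals, the neighborhoods in (S2) are lenses whose shape depends only on $r$. One of them is the disk having the interval as a diameter.

Fix $L=9/8$. Let $\HH$ be the set of Pick maps $V$ on $(-L,L)$ with $V(\pm1)=\pm1$. These maps preserve the upper half-plane, so $\HH$ is convex. By Montel's theorem it is compact for locally uniform convergence. To $(V,v)\in\PP:=\HH\times[0,1]$ we attach
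\[
U=\frac{V(v)-V}{V(v)+1},\qquad f(x)=U^{-1}(x^2),\qquad \psi=\sqrt U,\qquad c_j=f^j(0).
\]
We write $f$ for the point $(V,v)$. The map $f$ is even and unimodal on $[-1,1]$, with $f(0)=v$, $f(\pm1)=-1$ and $f''(0)<0$. It is holomorphic near $[-1,1]$ and depends continuously on $(V,v)$, together with its derivatives. Its inverse branches $\pm\psi$ are Pick maps on $(-1,v)$, and $\psi$ has image $(0,1)$. The solution of \eqref{eq:FC} will be $f_*(z)=f(vz)/v$ for a suitable $f\in\PP$.

\subsection{Itineraries}

From now on $w$ is a fixed admissible word and $\eta=\theta(w)$. Note that $w\eta>w0$ and $\theta(w\eta)=-1$.

\begin{lemma}\label{lem:words}
\begin{itemize}
\item[(i)] If $B=\varepsilon_1\dots\varepsilon_j$ with $1\le j<m$, then $B^\infty$ and $\varepsilon_1\dots\varepsilon_{j-1}0$ lie on the same side of $w0$.
\item[(ii)] The word $w\eta$ is not a power of a shorter word, and $w$ occurs in $w\eta w$ only at the two ends.
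\end{itemize}
\end{lemma}
\begin{proof}
Write $w0=BS$, and let $k>j$ be the first place where $w0$ and $B^\infty$ differ. Then $S$ first differs from $B^\infty$ at place $k-j$, and up to that place $w0$ agrees with $B^\infty$. So $S<w0$ gives $S<B^\infty$. Prefixing $B$, we see that $w0<B^\infty$ exactly when $\theta(B)=1$. By the definition of the order, this is also the condition for $w0<\varepsilon_1\dots\varepsilon_{j-1}0$. This proves (i).

If $w\eta$ were a proper power of $B$, then $\theta(B)=-1$ and so $B^\infty<w0$. This contradicts $w\eta>w0$. Finally, suppose $w$ occurs elsewhere in $w\eta w$. Then $w\eta$ agrees with one of its nontrivial rotations in $m-1$ places. Counting letters, they agree in all places, so $w\eta$ is a proper power.
\end{proof}

Put $\kn(f)=(\sign c_1,\dots,\sign c_m)$. Suppose $0$ has least period $j$ under $f$, and let $\tilde f$ be close to $f$. Since $\tilde f^j(x)=\tilde c_j+O(x^2)$, we have
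\begin{equation}\label{eq:periodic}
\tilde c_j\ne0\quad\Longrightarrow\quad \kn(\tilde f)\text{ is $j$-periodic}.
\end{equation}

\begin{lemma}\label{lem:open}
The sets $\{\kn(f)<w0\}$ and $\{\kn(f)>w0\}$ are open in $\PP$.
\end{lemma}
\begin{proof}
Let $\kn(f)$ first differ from $w0$ at place $j$. If $c_j\neq0$, the first $j$ signs are locally constant. If $c_j=0$, then $j<m$. Nearby maps whose $j$-th sign is $0$ or $-\varepsilon_j$ stay on the same side of $w0$. So do those whose $j$-th sign is $\varepsilon_j$, by \eqref{eq:periodic} and Lemma \ref{lem:words}(i).
\end{proof}

\section{A priori estimates}\label{sec:apriori}

Let $W=\{x\in[-1,1]:\sign f^j(x)=\varepsilon_j\text{ for }1\le j<m\}$. Suppose $0\in W$. Then $W=(-\zeta,\zeta)$, and $f^j(\zeta)=0$ for some $1\le j<m$. The iterate $f^m$ is strictly monotone on $[0,\zeta]$. At $0$ it has a maximum if $\eta=1$ and a minimum if $\eta=-1$. Define
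\[
\alpha=\frac{c_m}{v},\qquad \G=\{f\in\PP:\ 0,\alpha\in W\},\qquad e(f)=\frac{f^m(\alpha)}{\alpha},\qquad Z=\{f\in\G:e(f)=-1\}.
\]
The set $\G$ is open. Since $f^m(\alpha)=v\alpha+O(\alpha^2)$, the function $e$ is continuous on $\G$ if we put $e=v$ when $\alpha=0$.

\begin{lemma}\label{lem:zeta}
If $f\in\G$ and $\kn(f)=w\eta$, then $e(f)<v$ and $|c_i|\ge\zeta>|\alpha|$ for $0<i<m$. Every $f\in Z$ has $\kn(f)=w\eta$.
\end{lemma}
\begin{proof}
Let $f\in\G$ with $\alpha\ne0$. On $[-1,1]$, the map $f^m(\alpha x)/\alpha$ has a strict maximum $v$ at $0$ if $\sign\alpha=\eta$, and a strict minimum otherwise. This gives $e<v$ in the first case, and also the last assertion. In the first case $c_m\in W$, so the signs of $c_1,\dots,c_{2m-1}$ spell $w\eta w$. By Lemma \ref{lem:words}(ii), $c_i\notin W$ for $0<i<m$.
\end{proof}

For the rest of this section let $f\in Z$. Put
\[
p=|\alpha|,\qquad J_0=[-p,p],\qquad J_j=f^j(J_0)\quad(1\le j\le m).
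\]
Then $J_m=\alpha[-1,v]\subset J_0$ and $f(J_m)=J_1$, so $f$ permutes $J_1,\dots,J_m$ cyclically. For $0<j<m$, the interval $J_j$ has sign $\varepsilon_j$ and endpoints $c_j$ and $f^j(\alpha)$.

\begin{lemma}\label{lem:disjoint}
The intervals $J_0,\pm J_1,\dots,\pm J_{m-1}$ have disjoint interiors and lie in $[-v,v]$. Moreover $c_2\ge-v>-1$.
\end{lemma}
\begin{proof}
Suppose $J_j$ meets the interior of $J_0$, with $0<j<m$. Since $|c_j|>p$, the endpoint $f^j(\alpha)$ lies in that interior, and $J_j$ contains $p$ or $-p$. Being $f^m$-invariant, $J_j$ contains $f^m(\pm p)=-\alpha$. So $f^j(\alpha)$ and $-\alpha$ are distinct fixed points of $f^m$ in the open interval $T_0$ between $0$ and $-\eta\zeta$.

The interval $T=f^m(T_0)$ contains $-\alpha$. Its endpoints are $c_m$, which has sign $\eta$, and some $c_i$ with $0<i<m$. By Lemma \ref{lem:zeta}, $T$ strictly contains $T_0$. The inverse branch $T\to T_0$ is a composition of maps $\pm\psi$. By (S1) it strictly contracts $\delta_T$, so it cannot have two fixed points. This is a contradiction.

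If $\pm J_i$ and $J_j$ overlapped with $0<i<j<m$, applying $f^{m-j}$ would make $J_{i+m-j}$ overlap $J_0$. This proves disjointness.

If $c_2<-v$ or $v=1$, then $f$ maps $[-1,c_2]$ into itself, contrary to $c_{m+1}>0$. Hence $c_2\ge -v>-1$ and $[-v,v]$ is invariant. It contains $J_0$ because $p<c_1$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $1\le k\le m$. Let $T\subset(-1,1)$ be an open interval that contains $J_k$ but none of $J_1,\dots,J_{k-1}$. Then
\[
\gamma_k=\mathrm{id},\qquad \gamma_j=\varepsilon_j\,\psi\circ\gamma_{j+1}\quad(j=k-1,\dots,1)
\]
are Pick maps on $T$ with values in $(-1,1)$.
\end{lemma}
\begin{proof}
Suppose this holds for $\gamma_{j+1}$. The interval $\gamma_{j+1}(T)$ contains $J_{j+1}$, which lies to the left of $J_1$. If it also contained $v$, it would contain $J_1$. Then $T$ would contain $f^{k-j-1}(J_1)=J_{k-j}$, which is excluded. So $\gamma_{j+1}(T)\subset(-1,v)$, where $\psi$ is a Pick map.
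\end{proof}

\begin{proposition}\label{prop:bound}
None of $J_1,\dots,J_{m-1}$ is contained in $(-Lp,Lp)$.
\end{proposition}
\begin{proof}
Let $J_k$ be the shortest of $J_1,\dots,J_m$, and let $\ell$ be its length. If $\ell\ge p/8$, the claim follows from Lemma \ref{lem:disjoint}. Assume $\ell<p/8$. Then $k<m$. Let $T$ be the open $\ell$-neighborhood of $J_k$.

The map $\Theta=U\circ\gamma_1$ is a Pick map on $T$. For $k=1$ this holds because $T\subset(-L,L)$. For $k>1$, the interval $J_k$ lies between $-J_1$ and $J_1$, so $T\subset(-v,v)$. Also $T$ contains no other $J_i$, so Lemma \ref{lem:extend} applies.

We have $\Theta(J_k)=[0,p^2]$. Let $q\le1$ be the right endpoint of $\Theta(T)$. Since $J_k$ has $\delta_T$-length $\log4$, (S1) gives
\[
1+\frac{p^2}{q-p^2}\le4,\qquad\text{so that}\qquad q\ge\tfrac43p^2>L^2p^2.
\]
Hence $f^k(x)=\Theta^{-1}(x^2)$ for $|x|\le Lp$. So $f^k$ maps $\pm[p,Lp]$ into $T$, on one side of $J_k$, and the image is shorter than $\ell$. But $f^k(J_i)$ is one of $J_1,\dots,J_m$. Therefore no $J_i$ lies in $\pm[p,Lp]$, and Lemma \ref{lem:disjoint} completes the proof.
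\end{proof}

In particular $Lp\le v$, and Lemma \ref{lem:extend} applies with $k=m$ and $T=(-Lp,Lp)$. Thus, for every $f\in Z$,
\begin{equation}\label{eq:sigma}
\sigma_m(y)=\alpha y,\qquad \sigma_j=\varepsilon_j\,\psi\circ\sigma_{j+1}\quad(j=m-1,\dots,1)
\end{equation}
are Pick maps on $(-L,L)$ that send this interval into $(-1,1)$. They satisfy $\sigma_j([-1,v])=J_j$ and $\sigma_j(v)=c_j$.

\section{Fixed point reformulation}\label{sec:fixed}

We first show that $Z$ separates the bottom of $\PP$ from its top. Let
\[
\OO=\{\kn(f)<w0\}\cup\{f\in\G:e(f)>-1\}.
\]
This set is open, is disjoint from $Z$, and contains every $f$ with $\kn(f)\le w0$. In particular it contains $\HH\times\{0\}$. If $v=1$, then $\kn(f)=\mathrm{RL}^{m-1}>w0$ and $\alpha=-1\notin W$. So $\OO\cup Z$ misses $\HH\times\{1\}$.

\begin{lemma}\label{lem:closed}
The set $\OO\cup Z$ is closed.
\end{lemma}
\begin{proof}
Let $f_n\to f$ with $f_n\in\OO\cup Z$. We may assume $\kn(f)>w0$. For large $n$, Lemma \ref{lem:open} gives $f_n\in\G$ and $\kn(f_n)=w\eta$. Passing to the limit in Lemma \ref{lem:zeta}, we get
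\[
|f^m(\alpha)|\le|\alpha|\le|c_i|\qquad(0<i<m).
\]
Suppose $c_m=0$. Since $\kn(f)\neq w0$, the least period of $0$ is a proper divisor of $m$. By \eqref{eq:periodic}, $w\eta$ is then a proper power, which is false. So $\alpha\ne0$, all the $c_i$ are nonzero, and $0\in W$.

Suppose $\alpha\notin W$. Then $f^j(\alpha)=0$ for some $0<j<m$, so $f^m(\alpha)=c_{m-j}$. The displayed inequalities force $f^m(\alpha)=\pm\alpha$. Thus one of $\pm\alpha$ is fixed by $f^m$ and has $0$ in its orbit. This gives $c_m=0$, which we have excluded. Hence $f\in\G$, and $e(f)\ge-1$ by continuity.
\end{proof}

\begin{proposition}\label{prop:exist}
There is $f\in Z$ with $U\circ\sigma_1=\alpha^2U$.
\end{proposition}
\begin{proof}
The set $Z=(\OO\cup Z)\setminus\OO$ is closed, and it is nonempty because $\PP$ is connected. Fix a metric on $\PP$. Put $d=-\operatorname{dist}(\cdot,Z)$ on $\OO\cup Z$, and $d=\operatorname{dist}(\cdot,Z)$ elsewhere. Then $d$ is continuous, vanishes exactly on $Z$, is negative where $v=0$, and is positive where $v=1$.

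For $f\in Z$, the function $\hat U=\alpha^{-2}U\circ\sigma_1$ is a Pick map on $(-L,L)$ with $\hat U(v)=0$ and $\hat U(-1)=1$. Let $\hat V\in\HH$ be the affine function of $\hat U$ that fixes $\pm1$. The map $\hat V\colon Z\to\HH$ is continuous. Dugundji's theorem \cite{Du} says that a continuous map from a closed subset of a metric space to a convex subset of a locally convex space extends continuously to the whole space, with values in the same convex set. So $\hat V$ extends to a continuous map $\PP\to\HH$.

Let $\pi\colon\R\to[0,1]$ be the nearest point projection. By the Schauder--Tychonoff theorem, the continuous self-map
\[
(V,v)\longmapsto\bigl(\hat V,\ \pi(v-d)\bigr)
\]
of the compact convex set $\PP$ has a fixed point. The signs of $d$ exclude $v=0$ and $v=1$. So $d=0$, that is, $f\in Z$. Now $\hat U$ and $U$ are affine functions of $\hat V=V$ that agree at $v$ and at $-1$. Hence they coincide.
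\end{proof}

Fix this $f$ from now on. For $x\in[-1,1]$ we have $f(\alpha x)=\sigma_1(f(x))$, and therefore
\begin{equation}\label{eq:self}
f^j(\alpha x)=\sigma_j(f(x))\quad(1\le j\le m),\qquad\text{in particular}\quad f^m(\alpha x)=\alpha f(x).
\end{equation}
Call a composition of $n$ of the maps $\sigma_j$ a \emph{branch of depth $n$}. By induction on $n$, there are branches $\tau_1,\dots,\tau_{m^n}$ of depth $n$ with
\begin{equation}\label{eq:deep}
f^k(\alpha^nx)=\tau_k(f(x)),\qquad \tau_1=\sigma_1^n,\qquad \tau_{m^n}=\sigma_m^n.
\end{equation}
Let $P$ be the closure of $\{c_k:k\ge1\}$, and let $I=[c_2,c_1]$.

\begin{lemma}\label{lem:cantor}
\begin{itemize}
\item[(i)] We have $0\in P\subset I$ and $P=\bigcup_j\sigma_j(P)$. The sets $\sigma_j(I)$ are disjoint subintervals of $I$.
\item[(ii)] Let $C\subset\Omega((-L,L))$ be compact. For every branch $\tau$ of depth $n$, the set $\tau(C)$ lies within $O(L^{-n})$ of a point of $P$, uniformly in $\tau$.
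\item[(iii)] The map $U$ is univalent on $\Omega((-L,L))$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The interval $I=f([0,v])$ is invariant because $|c_2|\le v$. By \eqref{eq:self} we have $c_{j+mk}=\sigma_j(c_{k+1})$, $c_{m^n}=\alpha^nv$ and $\sigma_j(I)=f^j(\alpha[0,v])\subset I$. Also $\sigma_j(I)\subset J_j$ meets $\partial J_j$ only at $c_j$. The points $c_1,\dots,c_m$ are distinct, since otherwise some $c_i$ with $i<m$ would equal $c_m$, contrary to Lemma \ref{lem:zeta}. Disjointness now follows from Lemma \ref{lem:disjoint}.

(ii) On $(-1,1)$ we have $\delta_{(-L,L)}\le L^{-1}\delta_{(-1,1)}$. By (S1), each $\sigma_j$ contracts $\delta_{(-L,L)}$ by the factor $L^{-1}$. So $\tau((-L,L))$ is an interval of length $O(L^{-n})$ that meets $P$. Now apply (S2).

(iii) Suppose $U(y)=U(y')$, and choose a compact lens $C$ containing $y$, $y'$ and $[-1,1]$. For large $n$, all the sets $\tau_k(C)$ lie in a small neighborhood of $P$, where $U$ is injective and $f$ is holomorphic. From $U\circ\tau_1=\alpha^{2n}U$ we get $\tau_1(y)=\tau_1(y')$. The identities $f\circ\tau_k=\tau_{k+1}$ extend to $C$ by analytic continuation. Hence $\alpha^ny=\alpha^ny'$.
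\end{proof}

Put $\Omega=\Omega((-1,1))$ and $D=\{z:z^2\in U(\Omega)\}$. By (iii), $f(z)=U^{-1}(z^2)$ is a double covering $D\to\Omega$, branched only at $0$. We have $D\cap\R=(-1,1)$, so $D\subset\Omega$. Equations \eqref{eq:self} and \eqref{eq:deep} hold on $D$, and all the intermediate iterates lie in $D$.

\section{The eigenvalue one}\label{sec:eigen}

\begin{proposition}\label{prop:linear}
Let $\varphi$ be holomorphic on $D$ with $\varphi(0)=0$, and let $\dot\alpha\in\R$. Put $f_s=f+s\varphi$ and $\alpha_s=\alpha+s\dot\alpha$. If
\begin{equation}\label{eq:linear}
f_s^m(\alpha_sz)=\alpha_sf_s(z)+O(s^2)\qquad\text{for each }z\in D,
\end{equation}
then $\varphi=0$.
\end{proposition}

The proof fills this section. We write $\alpha$ also for the map $z\mapsto\alpha z$. Let $\gamma$ be a composition of $f$, $\alpha$ and their local inverses. We denote by $\dot\gamma$ the derivative at $s=0$ of the same composition formed with $f_s$ and $\alpha_s$. Here $\sigma_j$ is regarded as an inverse branch of $\alpha^{-1}\circ f^{m-j}$. By this convention and \eqref{eq:linear}, the identities
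\[
f\circ\sigma_j=\sigma_{j+1}\quad(j<m),\qquad f\circ\alpha=\sigma_1\circ f,\qquad f^m\circ\alpha=\alpha\circ f
\]
remain true to first order in $s$. A measurable function $\xi$ is called \emph{$\gamma$-invariant} if, almost everywhere,
\[
\xi\circ\gamma=\gamma'\xi+\dot\gamma .
\]
By the chain rule, invariance passes to compositions and to local inverses.

\subsection{Expansion}

Let $P_\infty=\bigcup_{n\ge0}\alpha^{-n}P$ and $X=\C\setminus P_\infty$. Lemma \ref{lem:disjoint} gives $P\cap(-p,p)=\alpha P$, and so $P_\infty\cap(-1,1)=P$. Thus $X$ is a connected open set with $\alpha X=X$. Its hyperbolic density $\omega_X$ is preserved by $\alpha$.

Let $x_0=\sigma_{m-1}(0)\in P$, so that $f(\pm x_0)=0$. Since $f(\sigma_j(I))\subset\sigma_{j+1}(I)$, with indices modulo $m$, every zero of $f$ in $P$ lies in $\sigma_{m-1}(I)$. That interval has constant sign, so $-x_0\in X$. Hence $X'=X\cap(-X)$ is a proper subdomain of $X$.

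Put $Y=\Omega\setminus P$. The critical value of $f$ lies in $P$, and $f(P)\subset P$. Also $D\subset\Omega$ and $f$ is even. Therefore, for every $k\geq1$,
\begin{equation}\label{eq:cover}
f^k\colon f^{-k}(Y)\to Y\ \text{ is an unbranched covering,}\qquad f^{-k}(Y)\subset X'.
\end{equation}

\begin{lemma}\label{lem:expand}
If $z\in D$ and $f(z)\in X$, then $z\in X'$ and
\[
\omega_X(f(z))\,|f'(z)|\ge\omega_{X'}(z)>\omega_X(z).
\]
\end{lemma}
\begin{proof}
We have $f=\alpha^{-n}\circ f^{m^n}\circ\alpha^n$ on $D$. By \eqref{eq:cover} and the Schwarz lemma, $\omega_{\alpha^{-n}Y}(f(z))|f'(z)|\ge\omega_{X'}(z)$. The domains $\alpha^{-n}Y$ increase to $X$, so their densities converge to $\omega_X$.
\end{proof}

\subsection{An invariant vector field}

Let $\Delta$ be the open disk whose diameter is a small $\delta_{(-L,L)}$-neighborhood of $I$. By Lemma \ref{lem:cantor} and (S2), the sets $\sigma_j(\Delta)$ have disjoint closures contained in $\Delta$. Put
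\[
Q=\Delta\setminus\bigcup_j\sigma_j(\Delta).
\]
Then $\overline Q$ is a compact subset of $X$. Every point of $\Delta\setminus P$ can be written uniquely as $\tau(z)$, with $z\in Q$ and $\tau$ a branch of some depth $n\ge0$. Cauchy's estimate gives $|\tau'|=O(L^{-n})$ on $\Delta$. By the chain rule, $\dot\tau$ is then bounded on $\Delta$, uniformly in $\tau$.

Fix $N$ so large that $g=f\circ\alpha^N$ maps $\overline\Delta$ into $\Delta$. Note that $g'\ne0$ on $\overline Q$. For $z\in Q$ with $g(z)\notin P$, define $M(z)\in Q$ by $g(z)=\tau(M(z))$. The map $M$ and its iterates are defined almost everywhere on $Q$. Each piece $\tau^{-1}\circ g$ of $M$ is a composition of $f$ and $\alpha^{\pm1}$. The ratio $\omega_{X'}/\omega_X$ is $\alpha$-invariant, and it has a lower bound $\kappa>1$ on $\overline Q\cap X'$. So Lemma \ref{lem:expand} gives
\begin{equation}\label{eq:M}
\omega_X(M(z))\,|M'(z)|\ge\kappa\,\omega_X(z).
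\end{equation}

\begin{lemma}\label{lem:field}
There is a locally bounded measurable function $\xi$ on $\C$ that is $\alpha$-invariant on $\C$ and $f$-invariant on $D$.
\end{lemma}
\begin{proof}
On $Q$, consider the equation
\[
\xi=\frac{\xi\circ M}{M'}+\frac{\dot\tau\circ M-\dot g}{g'},
\]
where $\tau$ is the branch used to define $M$ at the given point. The last term is bounded. By \eqref{eq:M}, the right-hand side is a contraction for the norm $\operatorname{ess\,sup}_Q\omega_X|\xi|$. So there is a bounded solution.

Extend $\xi$ to $\Delta\setminus P$ by $\xi\circ\tau=\tau'\xi+\dot\tau$. The result is bounded and is invariant under every $\sigma_j$ on $\Delta$. The equation on $Q$ says that it is $g$-invariant there. Since $\sigma_m=\alpha$, it extends to an $\alpha$-invariant function on $\C$.

To first order in $s$, we have
\begin{align*}
f&=\sigma_1^n\circ\sigma_{j+1}\circ\sigma_j^{-1}\circ\alpha^{-n}&&\text{on }\alpha^n\sigma_j(\Delta)\quad(n\ge0,\ j<m),\\
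f&=\sigma_1^{n-N}\circ g\circ\alpha^{-n}&&\text{on }\alpha^nQ\quad(n\ge N).
\end{align*}
Together with $0$, these sets cover a neighborhood of $P$. So $\xi$ is $f$-invariant on that neighborhood. On a compact subset of $D$, write $f=\alpha^{-n}\circ f^{m^n}\circ\alpha^n$. For large $n$, the orbits involved stay in that neighborhood, by \eqref{eq:deep} and Lemma \ref{lem:cantor}(ii). Hence $\xi$ is $f$-invariant on $D$.
\end{proof}

\begin{lemma}\label{lem:reg}
The distribution $\mu=\bar\partial\xi$ belongs to $L^\infty(\C)$.
\end{lemma}
\begin{proof}
Define $S\colon\Delta\to\Delta$ by $S=g$ on $Q$ and $S=\sigma_j^{-1}$ on $\sigma_j(\Delta)$. A run of $n$ steps of the second kind has derivative at least $cL^n$ in modulus. A return to $Q$ in $n+1$ steps therefore expands $\omega_X$ by at least $\max(\kappa,c'L^n)$. This is at least $\kappa_1^{n+1}$ for some $\kappa_1>1$. It follows that $|(S^k)'|\ge c''\kappa_1^k$ on $\Delta$.

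The map $S$ has finitely many pieces, each locally univalent near the closure of its domain. So there is $r_0>0$ such that, for all $z\in\Delta$ and $k\geq1$, the piece of $S^k$ at $z$ has a univalent inverse $G$ on the disk $B(S^k(z),r_0)$.

Given a small $r>0$, choose $k$ with $r\le\frac18r_0|G'(S^k(z))|\le Cr$, where $C$ does not depend on $z$ or $r$. By Koebe's theorems, the image of $B(S^k(z),r_0/2)$ contains $B(z,r)$, and $|G'|=O(r)$ on the former disk. From $\xi\circ G=G'\xi+\dot G$ we obtain
\[
\xi=\dot G\circ G^{-1}+O(r)\quad\text{on }B(z,r).
\]
The first term on the right is holomorphic. Hence, for a standard mollifier $\phi_r$ supported in $B(0,r)$,
\[
|\bar\partial(\xi*\phi_r)(z)|\le O(r)\,\|\bar\partial\phi_r\|_{L^1}=O(1),
\]
uniformly in $z\in\Delta$ and $r$. So $\mu\in L^\infty(\Delta)$. Finally, $\alpha$-invariance gives $\mu\circ\alpha=\mu$, which extends the bound to $\C$.
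\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}\label{sec:line}

Whenever $\xi$ is $\gamma$-invariant, we have
\begin{equation}\label{eq:mu}
\mu=(\mu\circ\gamma)\,\overline{\gamma'}/\gamma'.
\end{equation}
Suppose $\mu\ne0$. Then $\mu$ is nonzero on a subset of $Q$ of positive measure. Choose a Lebesgue point $z\in Q$ with $\mu(z)\neq0$ at which every $z_k=M^k(z)$ is defined. Along a subsequence, $z_k\to z_\infty\in X$. Let $X_0$ be a simply connected domain, relatively compact in $X$, that contains $z_\infty$ and $-x_0$.

Using $\alpha\circ f=f^m\circ\alpha$, we can write the piece of $M^k$ at $z$ as $\alpha^{-a}\circ f^j\circ\alpha^b$, with $a$ as large as we please. For large $a$ we have $\alpha^aX_0\subset Y$. By \eqref{eq:cover}, the inverse branch $G_k$ sending $z_k$ to $z$ extends univalently to $X_0$, and it satisfies \eqref{eq:mu} there.

By \eqref{eq:M}, $r_k=|G_k'(z_k)|\to0$. By Koebe's distortion theorem, a subsequence of $(G_k-z)/r_k$ converges on $X_0$ to a univalent map $G$. Since $z$ is a Lebesgue point, $\mu\circ G_k\to\mu(z)$ in $L^1_{\rm loc}(X_0)$. Hence
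\[
\mu=\mu(z)\,\overline{G'}/G'\quad\text{almost everywhere on }X_0.
\]
So $\mu$ agrees near $-x_0$ with a continuous nonvanishing function. The map $f$ sends a neighborhood of $-x_0$ biholomorphically onto a neighborhood of $0$, so the same is true near $0$. As $\mu\circ\alpha=\mu$, it follows that $\mu$ is a nonzero constant. Then \eqref{eq:mu} makes $f'$ real on $D$, which is absurd.

Thus $\mu=0$, and $\xi$ is entire by Weyl's lemma. Comparing Taylor coefficients in $\xi(\alpha z)=\alpha\xi(z)+\dot\alpha z$ shows that $\xi(z)=a_1z$ for some constant $a_1$. By $f$-invariance, $\varphi=\xi\circ f-f'\xi=a_1(f-zf')$. Finally $\varphi(0)=0$ gives $a_1=0$. \qed

\section{Results}\label{sec:results}

Put $f_*(z)=f(vz)/v$ and $U_*(y)=U(vy)/v^2$, and rescale the $\sigma_j$ in the same way as $f$. Let $a=-f_*(1)\in(0,1]$. Then $U_*(f_*(z))=z^2$, $U_*(1)=0$ and $U_*(-a)=1$. By \eqref{eq:self}, $f_*$ is a unimodal, degree two solution of \eqref{eq:FC} with itinerary $w$.

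\begin{lemma}\label{lem:ellipse}
Let $T\supset[-a,1]$ be a bounded open interval on which $U_*$ is a univalent Pick map and the $\sigma_j$ are Pick maps with $\sigma_j(T)\subset T$. Let $\log\Lambda$ be the $\delta_T$-length of $[-a,1]$. If
\[
\Lambda<\Bigl(\frac{\rho^2+1}{\rho^2-1}\Bigr)^2,
\]
then $f_*\in X_\rho$, and \eqref{eq:FC} holds on $\E_\rho$.
\end{lemma}
\begin{proof}
The map $f_*$ is holomorphic on $D_T=\{z:z^2\in U_*(\Omega(T))\}$, and \eqref{eq:self} holds there. It suffices to show that $\E_\rho\subset D_T$.

Let $u\notin U_*(\Omega(T))$, and put $r=|u|+|u-1|$. The conformal radius of $\Omega(T)$ at $y\in T$ is $4/\delta_T(y)$. So Koebe's one-quarter theorem gives $|U_*'(y)|\le\delta_T(y)|U_*(y)-u|$. Integrating over $[-a,1]$,
\[
\log\frac{r+1}{r-1}=\int_0^1\frac{ds}{|s-u|}\le\log\Lambda .
\]
With the hypothesis on $\Lambda$, this gives $r>\frac12(\rho^2+\rho^{-2})$. But every $z\in\E_\rho$ satisfies $|z^2|+|z^2-1|\le\frac12(\rho^2+\rho^{-2})$. Hence $u\ne z^2$.
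\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:main}(a).}
Take $T=(-L/v,L/v)$. Since $v<1$, we have $\Lambda<((L+1)/(L-1))^2$. So Lemma \ref{lem:ellipse} applies with $\rho^2=L$. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{thm:main}(b).}
Suppose solutions other than $f_*$ converge to $f_*$ in $X_\rho$. Rescaling them by $v$ gives maps $g_k\ne f$ with
\[
g_k(0)=v,\qquad g_k^m(\alpha_kz)=\alpha_kg_k(z),\qquad\alpha_k=g_k^m(0)/v.
\]
They converge to $f$ uniformly on a connected neighborhood $\mathcal N$ of $[-v,v]$, which we take relatively compact in $D$. Let $d_k=\sup_{\mathcal N}|g_k-f|>0$. Then $\alpha_k-\alpha=O(d_k)$.

Let $C\subset D$ be a compact connected neighborhood of $\overline{\mathcal N}$. By \eqref{eq:deep} and Lemma \ref{lem:cantor}(ii), there is $n$ such that the sets $f^i(\alpha^nC)$, $0\le i\le m^n$, all lie in $\mathcal N$. For large $k$, the identity
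\[
g_k(z)=\alpha_k^{-n}g_k^{m^n}(\alpha_k^nz)
\]
continues $g_k$ to $C$ and shows that $\sup_C|g_k-f|=O(d_k)$. By Montel's theorem, along a subsequence, $(g_k-f)/d_k\to\varphi$ locally uniformly on $D$ and $(\alpha_k-\alpha)/d_k\to\dot\alpha$. The limits satisfy \eqref{eq:linear}, with $\varphi(0)=0$ and $\sup_{\mathcal N}|\varphi|=1$. This contradicts Proposition \ref{prop:linear}. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{thm:main}(c).}
Here $\eta=-1$. Put $t=-\alpha\in(0,v)$, $\beta=1/v$, $x=U_*(0)\in(0,1)$ and $\chi(y)=\sqrt{U_*(-y)}$. Then
\[
\sigma_1(y)=\chi^{m-1}(ty),\qquad U_*=t^{-2}\,U_*\circ\sigma_1,\qquad\sigma_1(1)=1,\qquad\sigma_1'(1)=t^2.
\]
The map $\chi$ sends $(-1,\beta)$ onto $(0,\beta)$. So the second identity continues $U_*$ as a univalent Pick map on $(-1/t,\beta/t)$. There $\sigma_1>0$, and so $U_*<x/t^2$. Consequently $\chi$ sends $(-1,1/t)$ into $(0,\sqrt x/t)$. The same identity now continues $U_*$ as a univalent Pick map on
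\[
T=(-1/t,\,1/t^2),
\]
and every $\sigma_j$ maps $T$ into itself. For this interval,
\[
\delta_T(1)=\frac t{1-t^2},\qquad\Lambda=\frac{1+at^2}{(1-at)(1-t)}.
\]
By Lemma \ref{lem:ellipse}, it is enough to prove $\Lambda<25/9$. The square $\Sigma(y)=\sigma_1(y)^2=U_*(-\chi^{m-2}(ty))$ is a Pick map on $T$, with $\Sigma(1)=1$ and $\Sigma'(1)=2t^2$.

Suppose $m\ge3$. Then $\Sigma(T)\subset(x,x/t^2)$. The Cauchy--Schwarz inequality and (S1) give
\[
2t^2\,\frac{(1+t)^2}{1-t^2}\le2t^2\Bigl(\frac1{1-x}+\frac{t^2}{x-t^2}\Bigr)\le\frac t{1-t^2}.
\]
So $2t(1+t)^2\le1$, which forces $t<0.3$. As $a\le1$, we get $\Lambda<1.09/0.49<25/9$.

Suppose $m=2$. Then $a=t$ and $\Sigma(T)\subset(0,x/t^2)$, so (S1) gives $2t(1-t^2)\le1-t^2/x$. Next apply (S1) to $U_*$ on $(-t,1/t^2)$ and to the subinterval $[0,1]$. This gives $1/(1-x)\le1/(t(1-t))$, that is, $x\le1-t+t^2$. The two inequalities together yield $2t(1+t^3)\le1$, which forces $t<0.46$. Hence
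\[
\Lambda=1+\frac{t}{(1-t)^2}<2.58<\frac{25}9.
\]
This completes the proof. \qed

\begin{remark}
For the six remaining words in the table, Lemma \ref{lem:ellipse} reduces membership in $X_2$ to finding an interval $T$ with $\Lambda<25/9$. We have not proved that such an interval exists.
\end{remark}

\end{document}
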